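# Neutron scattering criteria for the sign of the superconducting order parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We discuss when magnetic neutron scattering proves that a superconducting gap changes sign. In the RPA, for any band structure and any static exchange obeying a Stoner condition, gaps $\Delta_1$ and $\Delta_2$ of the same sign cannot produce a spin exciton below $2\sqrt{\Delta_1\Delta_2}$. This bound is optimal, and the customary criterion based on $|\Delta_1|+|\Delta_2|$ fails in general. For Fermi surfaces that cross at hot spots, we derive a necessary and sufficient test that involves only the superconducting and normal spectra. It holds for retarded interactions, for a preexisting magnon, and for strong-coupling gap functions. In a bilayer, it separates $s^\pm$, $d$-wave, and ordinary $s$-wave pairing with no assumption about the interlayer exchange.

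---

The magnetic resonance is the main source of information about the sign of the gap in many superconductors. In YBa$_2$Cu$_3$O$_7$, where it was discovered [1], it has three properties: (a) It develops below $T_c$; (b) It is sharp, with an energy of 41 meV at ${\bf Q}=(\pi,\pi)$; (c) It is odd under exchange of the two planes of a bilayer. A weaker even mode was found later in samples with other dopings [2].

Mazin and Yakovenko [3] described the resonance as a triplet exciton. When the wave vector connects gaps of opposite signs, the bare susceptibility diverges at the pair-breaking threshold, and any antiferromagnetic interaction produces a pole. They attributed property (c) to the $s^\pm$ state, whose gaps have opposite signs in the bonding and antibonding bands. The cuprates turned out to be $d$-wave [4], and a modest interlayer exchange accounts for their two modes [5]. The same choice is now debated for La$_3$Ni$_2$O$_7$ [6], where calculations give an odd resonance for $s^\pm$ pairing and peaks in both channels for $d$-wave pairing [7].

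To interpret an experiment, however, one needs the converse statement. For gaps of the same sign the threshold singularity is absent [3,8], and a peak below $|\Delta_1|+|\Delta_2|$ is therefore taken as proof of a sign change [9]. This reasoning has two weaknesses. First, a susceptibility need not diverge in order to produce a pole. Second, a magnon that is overdamped in the normal state becomes sharp when any gap opens [10]. The latter mechanism has been proposed for CeCoIn$_5$, together with a call for more stringent tests [11]. We address the first weakness with a bound on the energy of the pole, and the second with a test that does not depend on the nature of the peak.

The susceptibility of a bilayer with spacing $d$ is

$$\chi=\chi^{(+)}\cos^2(q_zd/2)+\chi^{(-)}\sin^2(q_zd/2).\tag{1}$$

The even part $\chi^{(+)}$ involves transitions within the bonding ($b$) or antibonding ($a$) band, and the odd part $\chi^{(-)}$ involves transitions between them. We treat one channel at a time. The labels 1 and 2 denote the two states of a transition, with momenta ${\bf k}$ and ${\bf k}+{\bf q}$, and $\sum$ runs over ${\bf k}$ and the band pairs of that channel. The dispersions $\xi_i$ and the real singlet gaps $\Delta_i$ are arbitrary functions of momentum. In BCS theory at $T=0$,

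$$\chi_0(\omega)=\sum\frac{CS}{S^2-\omega^2},\qquad C=\frac12\left(1-\frac{\xi_1\xi_2+\Delta_1\Delta_2}{E_1E_2}\right),\tag{2}$$

where $E_i=\sqrt{\xi_i^2+\Delta_i^2}$ and $S=E_1+E_2$. The threshold is $E_{\rm th}=\min S$. In the RPA, $\chi=\chi_0/(1-g\chi_0)$ with a static interaction $g({\bf q})$, which may differ between the channels.

Let us compare $\chi_0$ with the static susceptibility of a state that has the same gap magnitudes and a sign change in every transition:

$$\chi_*=\sum\frac BS,\qquad B=\frac12\left(1-\frac{\xi_1\xi_2-|\Delta_1\Delta_2|}{E_1E_2}\right).\tag{3}$$

With $P=\max(\Delta_1\Delta_2,0)$, we have $C=B-P/E_1E_2$. Since $B\le1$ and $S^2\ge4E_1E_2$, it follows for $\omega<E_{\rm th}$ that

$$\chi_0(\omega)-\chi_*=\sum\frac{B\omega^2-PS^2/E_1E_2}{S(S^2-\omega^2)}\le\sum\frac{\omega^2-4P}{S(S^2-\omega^2)}.\tag{4}$$

The quantity $\chi_*$ is bounded by a property of the normal metal. Shift the bands to $x_i=\xi_i-\lambda|\Delta_i|$, and let $\langle\dots\rangle$ be the average over real $\lambda$ with the normalized weight $\frac12(1+\lambda^2)^{-3/2}$. The averaged static Lindhard function is

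$$\bar\chi_n=\sum\left\langle\frac{\eta^2}{|x_1-x_2|}\right\rangle,\qquad \eta=\frac{{\rm sgn}\,x_1-{\rm sgn}\,x_2}{2}.\tag{5}$$

This is the normal susceptibility smoothed over an energy of order $\Delta$, in the same way that Maldague's formula [12] represents thermal smoothing.

Write $\xi_i=E_i\cos\alpha_i$ and $|\Delta_i|=E_i\sin\alpha_i$, and set $\alpha_\pm=(\alpha_1\pm\alpha_2)/2$, so that $B=\sin^2\alpha_+$. Direct integration gives $\langle{\rm sgn}\,x_i\rangle=\cos\alpha_i$ and $\langle\lambda\,{\rm sgn}\,x_i\rangle=-\sin\alpha_i$. Because $\eta^2|x_1-x_2|=\eta(x_1-x_2)$, we find

$$\langle\eta\rangle=-\sin\alpha_+\sin\alpha_-,\qquad \langle\eta^2|x_1-x_2|\rangle=S\sin^2\alpha_-.\tag{6}$$

The Cauchy–Schwarz inequality then gives

$$\left\langle\frac{\eta^2}{|x_1-x_2|}\right\rangle\ge\frac{\langle\eta\rangle^2}{\langle\eta^2|x_1-x_2|\rangle}=\frac BS,\tag{7}$$

where the case $\alpha_-=0$ follows by continuity. Thus $\chi_*\le\bar\chi_n$, with equality when $|\Delta_1|=|\Delta_2|$.

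Equations (4) and (7) yield our first result. *Suppose that $\Delta_1\Delta_2>0$ for all transitions in a channel, and that $g\chi_*<1$. Then $\chi$ has no pole below*

$$\Omega_0=2\min\sqrt{\Delta_1\Delta_2}.\tag{8}$$

*The normal-state Stoner condition $g\bar\chi_n<1$ is sufficient for this.* Indeed, for $\omega<\Omega_0$ every term on the right of Eq. (4) is negative, so $0\le\chi_0(\omega)\le\chi_*$ and $g\chi_0\ne1$. The result allows for any interlayer hopping, gap anisotropy, nesting, or van Hove singularity.

Equation (4) also limits the effect of nodes or sign changes far from the Fermi surface. Transitions with $S\ge W$ add at most $\omega^2/[W(W^2-\omega^2)]$ times their total weight in the sum. They can be ignored unless $1/g-\chi_*$ is equally small.

For several orbitals with pairing diagonal in the band index, each term of Eqs. (2)–(5) acquires a factor $m_\mu^*m_{\mu'}$, where $m_\mu$ is the matrix element of the spin density of orbital $\mu$. This factor is a positive semidefinite matrix, so the inequalities hold between matrices. Then $\chi_0^{-1}-g\ge\chi_*^{-1}-g>0$ excludes a pole for any Hermitian matrix $g$ that couples these densities and obeys the stability condition.

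Under the condition $g\chi_*<1$, the bound (8) cannot be raised. Take constant positive gaps and flat bands $\xi_1=-\xi_2=W$. As $W\to\infty$, we have $B\to1$ and $S^2/E_1E_2\to4$. For any $\omega$ between $\Omega_0$ and $\Delta_1+\Delta_2$, the identity in Eq. (4) gives $\chi_0(\omega)>\chi_*$ at large $W$. Choosing $1/g$ between these two numbers produces a pole below $\omega$. Adding a Fermi surface of sufficiently small weight does not alter this conclusion.

A pole without a sign change also occurs in an ordinary weak-coupling metal. Consider the odd channel with nested bands, $\xi^a_{{\bf k}+{\bf Q}}=-\xi^b_{\bf k}$, and constant gaps $\Delta_a\neq\Delta_b$, both positive. Let $\sum=N\int_{-W}^Wd\xi$ with $W\gg\Delta_{a,b}$. The identity

$$S^2-(\Delta_1+\Delta_2)^2=(\xi_1+\xi_2)^2+4E_1E_2C\tag{9}$$

reduces the summand of Eq. (2) at the threshold $E_{\rm th}=\Delta_a+\Delta_b$ to $(1/E_1+1/E_2)/4$. The shifted metal in Eq. (5) has the susceptibility $N\ln[2W/|\lambda|(\Delta_a+\Delta_b)]$, and $\langle\ln|\lambda|\rangle=-\ln2$. Up to terms that vanish with $\Delta/W$,

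$$\chi_0(E_{\rm th})=N\ln\frac{2W}{\sqrt{\Delta_a\Delta_b}},\qquad \bar\chi_n=N\ln\frac{4W}{\Delta_a+\Delta_b}.\tag{10}$$

The first quantity is larger. For $1/g$ between the two, the superconductor is stable at ${\bf Q}$ and has an undamped pole between $2\sqrt{\Delta_a\Delta_b}$ and $\Delta_a+\Delta_b$.

The physical normal state of this model is stable at ${\bf Q}$ as well. Let the gaps arise from a separable attraction $-V\phi_i\phi_j$ with $\phi_i\propto\Delta_i$, and define $\Delta_c=\pi e^{-\gamma_E}T_c$, where $\gamma_E$ is Euler's constant. The gap equations at $T=0$ and $T=T_c$ give $\sum_i\Delta_i^2\ln(\Delta_i/\Delta_c)=0$. Concavity of the logarithm then implies

$$\Delta_c\ge\frac{\Delta_a^2+\Delta_b^2}{\Delta_a+\Delta_b}\ge\frac{\Delta_a+\Delta_b}{2}.\tag{11}$$

For $T\ge T_c$, the bare normal susceptibility is therefore at most $N\ln(2W/\Delta_c)\le\bar\chi_n<1/g$.

This example lies close to a magnetic instability, and it disproves the criterion of Ref. [9] as a general rule. The replacement (8) is only slightly more restrictive. For BaFe$_{1.85}$Co$_{0.15}$As$_2$, the pair of gaps 6.7 and 4.5 meV used in Ref. [9] gives $\Omega_0=11.0$ meV, still above the observed peak at 9.5 meV.

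So far the interaction has been static. If the spins have their own dynamics, no bound on the peak energy is possible, because a magnon can lie anywhere in the gap. To include this case, we use the spin-fermion form [8,13] at Matsubara frequencies $\nu\ge0$:

$$\chi^{-1}(i\nu)=A(\nu)-\kappa\chi_0(i\nu),\qquad\kappa>0.\tag{12}$$

The function $A$ is arbitrary and may contain a magnon term proportional to $\nu^2$. The RPA with any retarded interaction takes this form when $1/\chi_0$ is expanded about its normal static value, for $\Delta$ and $\nu$ small compared with the bandwidth. We assume that $A$ differs between the superconducting ($s$) and normal ($n$) states by at most a constant $\delta r$. This permits any change of the magnetic correlation length. The left side of Eq. (12) is measurable, since

$$\chi(i\nu)=\frac2\pi\int_0^\infty\frac{\omega\,\chi''(\omega)\,d\omega}{\omega^2+\nu^2}.\tag{13}$$

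We now suppose that the Fermi surfaces $\xi_1=0$ and $\xi_2=0$ cross at a finite set of hot spots $h$, with nonparallel velocities ${\bf v}_1$ and ${\bf v}_2$. Near each of them we linearize the dispersion and use the Eliashberg Green's functions $G_i=[i\epsilon Z_i-\xi_i\tau_3-Z_i\Delta_i\tau_1]^{-1}$. Here $Z_i(\epsilon)>0$ is arbitrary. Each $\Delta_i(\epsilon)$ is even, nonzero, of fixed sign, and nonincreasing in magnitude with $|\epsilon|$. The ratio $|\Delta_1(\epsilon)/\Delta_2(\epsilon)|$ is bounded above and away from zero. Constant BCS gaps are a special case.

Integration over $\xi_i$ removes $Z_i$:

$$\int G_i\,d\xi_i=-\pi\,(ic_i+s_i\tau_1\,{\rm sgn}\,\Delta_i),\qquad (c_i,s_i)=\frac{(\epsilon,|\Delta_i|)}{\sqrt{\epsilon^2+\Delta_i^2}}.\tag{14}$$

We insert this in $\chi_0=-\frac T2\sum_{\epsilon,{\bf k}}{\rm tr}\,G_1(\epsilon)G_2(\epsilon+\nu)$ and subtract the normal state at the same temperature. The unknown function $A$ cancels:

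$$Y(\nu)\equiv\chi_s^{-1}(i\nu)-\chi_n^{-1}(i\nu)=\delta r+\sum_h\gamma_hF_h(\nu),\tag{15}$$

$$F(\nu)=\pi T\sum_\epsilon\left[{\rm sgn}\,\epsilon\,{\rm sgn}\,\epsilon'-c_1(\epsilon)c_2(\epsilon')+\sigma s_1(\epsilon)s_2(\epsilon')\right].\tag{16}$$

Here $\epsilon'=\epsilon+\nu$, $\gamma_h=\kappa/(4\pi|{\bf v}_1\times{\bf v}_2|)>0$, and $\sigma={\rm sgn}(\Delta_1\Delta_2)$. At $T=0$, the sum $2\pi T\sum_\epsilon$ becomes an integral, and the arguments below are unchanged. The kernel (16) is familiar from the $d$-wave resonance [13] and from tunnel junctions [14]. What we need are its sign and monotonicity.

Put $u_i=1-|c_i|$. Then $u_i/s_i\le\min(1,|\Delta_i/2\epsilon|)$ and $u_i\le\Delta_i^2/2\epsilon^2$. The terms linear in $u_i$ cancel for $|\epsilon|<\nu$, leaving

$$F=2\pi T\sum_{\epsilon>\nu}[u_1(\epsilon)+u_2(\epsilon)]+\pi T\sum_\epsilon\left[\sigma s_1(\epsilon)s_2(\epsilon')-{\rm sgn}(\epsilon\epsilon')\,u_1(\epsilon)u_2(\epsilon')\right].\tag{17}$$

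Since $u_i$ is summable and $s_i$ is square summable, $F\to0$ as $\nu\to\infty$ for either $\sigma$.

For $\sigma=+1$, Eq. (17) shows that $F>0$, because $u_i\le s_i$. Moreover, $F$ strictly decreases. To see this, increase $\nu$ by $2\pi T$ in Eq. (16). The sum of the first terms changes by $-2$. The sum of the second terms grows by less than 2, because $|c_1|<1$ and the increments of $c_2$ are nonnegative and add up to 2. The sum of the third terms cannot grow. Each $s_i$ is a positive superposition of indicator functions of intervals centered at zero, and the overlap of two such intervals cannot increase as their centers separate.

For $\sigma=-1$, every term of the second sum in Eq. (17) is nonpositive, so we get an upper bound by keeping only $-\nu<\epsilon<0$. Let $\Delta_m$ be the largest value of $|\Delta_{1,2}|$, let $\delta_i=|\Delta_i(\nu+\pi T)|$, and take $\nu>\Delta_m$. In the retained terms, $s_i\ge\delta_i/(|\epsilon|+\Delta_m)$ at the respective frequency. One of the two frequencies is at least $\nu/2$ in magnitude, so $u_1u_2\le s_1s_2\Delta_m/\nu$. We use partial fractions together with

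$$2\pi T\sum_{\epsilon>\nu}\frac1{\epsilon^2}\le\frac1\nu,\qquad 2\pi T\sum_{0<\epsilon<\nu}\frac1{\epsilon+\Delta_m}\ge\ln\left(1+\frac{\nu}{\Delta_m+\pi T}\right),$$

and obtain

$$F(\nu)\le\frac{\delta_1\delta_2}{\nu}\left[\frac{\delta_1^2+\delta_2^2}{2\delta_1\delta_2}-\frac{\nu-\Delta_m}{\nu+2\Delta_m}\ln\left(1+\frac{\nu}{\Delta_m+\pi T}\right)\right].\tag{18}$$

Thus $F<0$ at all large $\nu$. Since $F$ tends to zero, it must increase somewhere.

This proves our second result. *If the gaps have the same sign at every hot spot, $Y(\nu)$ is strictly decreasing. If they have opposite signs at every hot spot, $Y(\nu)$ increases somewhere.* An increase therefore always implies a sign change. When all hot spots of a channel have the same $\sigma$, the test is necessary and sufficient. It requires no knowledge of the gap values, the velocities, or the interaction.

The frequency at which $F$ becomes negative must lie in the range where the linearization is valid. Two important cases show that it need not be large. First, let $\Delta_2(\epsilon)=-\Delta_1(\epsilon)$, as for $d$-wave pairing at ${\bf Q}$. Write $c_i=\sin\theta$ and $s_i=\cos\theta$, where $\theta(\epsilon)$ increases from $-\pi/2$ to $\pi/2$. Then

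$$F+\nu=2\pi T\sum_\epsilon\sin^2\frac{\theta(\epsilon+\nu)-\theta(\epsilon)}2.\tag{19}$$

The frequencies split into $\nu/2\pi T$ progressions of step $\nu$. In each progression the half-increments of $\theta$ are positive and add up to $\pi/2$. The identity $\sin^2(x+y)-\sin^2x-\sin^2y=2\sin x\sin y\cos(x+y)$ shows that each progression contributes less than 1 to the sum. Hence $F<0$ for *every* $\nu>0$.

Second, take $T=0$, $\sigma=-1$, and constant gap magnitudes, which we denote here by $\Delta_1$ and $\Delta_2$. Then $F+\nu=\frac12\int(1-\cos\psi)\,d\epsilon$, where $\psi(\epsilon)=\arg[(\epsilon+i\Delta_1)(\epsilon+\nu-i\Delta_2)]$ vanishes at $\epsilon=\pm\infty$. Define

$$\ell^2=\nu^2+(\Delta_1-\Delta_2)^2,\qquad R^2=\nu^2+(\Delta_1+\Delta_2)^2,\qquad \tan\psi_0=\frac{\nu}{\Delta_1+\Delta_2}.$$

At given $\psi$, the frequency $\epsilon$ obeys a quadratic equation whose roots differ by $[\ell^2-R^2\sin^2(\psi-\psi_0)]^{1/2}/|\sin\psi|$. By continuity, $\psi$ stays in the interval $|\psi-\psi_0|\le\varphi_0=\arcsin(\ell/R)$, which is shorter than $\pi$. Integrating over level sets of $\psi$ and substituting $R\sin\varphi=\ell\sin\beta$, we find

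$$F+\nu=\int_0^{\varphi_0}\sqrt{\ell^2-R^2\sin^2\varphi}\,d\varphi=\int_0^{\pi/2}\frac{\ell^2\cos^2\beta\,d\beta}{\sqrt{R^2-\ell^2\sin^2\beta}}\le\frac{\ell^2}R.\tag{20}$$

For $\nu\ge\Delta_1+\Delta_2$, we have $\nu R\ge\nu^2+(\sqrt2-1)(\Delta_1+\Delta_2)^2$. If the gaps differ by at most a factor of four, $\ell^2\le\nu^2+0.36(\Delta_1+\Delta_2)^2$. For such gaps, $F<0$ at all $\nu$ from the threshold upward.

The normal hot-spot bubble equals a constant minus a term linear in $\nu$ with a temperature-independent slope. A spectrum taken just above $T_c$ can therefore serve for $\chi_n$, provided $A$ changes with temperature only by a constant. If $\delta r=0$, the test becomes simpler still. Since $\chi(i\nu)>0$, the integral

$$D(\nu)=\int_0^\infty\frac{\omega\,[\chi_s''(\omega)-\chi_n''(\omega)]}{\omega^2+\nu^2}\,d\omega\tag{21}$$

has the sign opposite to that of $Y$. It needs only the difference spectrum, in arbitrary units. Without a sign change, $D<0$ for all $\nu$, however sharp a magnon peak may be. With equal and opposite gaps, $D>0$ for all $\nu>0$.

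Summing over $\nu$ shows that the energy-integrated intensity at that wave vector falls in the first case and rises in the second. An excess of intensity for $d$-wave pairing was discussed earlier in connection with the condensation energy [15]. It is the reverse inequality that makes this excess a test of the sign. A test for quasiparticle interference in a similar spirit was proposed in Ref. [16].

We can now return to the bilayer. In the $s^\pm$ state with constant gaps in each band, Eq. (8) excludes an even pole below $2\min(|\Delta_a|,|\Delta_b|)$. This holds at every ${\bf q}$, for any interlayer hopping, and for any static exchange with $g\bar\chi_n<1$. The weak-coupling selection rule of Ref. [3] thus extends to this whole range of interactions.

The second result removes the need to judge whether an even peak is absent or merely weak. Suppose that both channels have hot spots at ${\bf Q}$. Then $Y$ increases somewhere in neither channel for an ordinary $s$ wave, in the odd channel alone for $s^\pm$, and in both channels for $d_{x^2-y^2}$. For a $d_{x^2-y^2}$ gap with opposite signs in the two bands, it increases in the even channel alone. The interlayer exchange enters only through $A$ and cancels in Eq. (15), so it cannot turn one pattern into another.

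These results are exact within the stated models, and their limits should be kept in mind. Both omit vertex corrections, which are not small near a two-dimensional magnetic critical point [8]. The bound (8) concerns interactions between spin densities, and does not cover spin-current or particle-particle modes. The test (15) allows for any frequency dependence of the fermion damping, the mechanism of the $s$-wave hump in Ref. [17]. It does not apply to nested pockets, or to a van Hove point within $\Delta$ of a hot spot, where the self-energy no longer drops out. It also assumes that superconductivity changes $A$ only by a constant. We have not applied it to measured spectra, which would have to extend well above $2\Delta$.

In conclusion, we have established two converses to the exciton theory of the neutron resonance. For static interactions and arbitrary bands, a pole below twice the geometric mean of the gaps requires a sign change, whereas a pole below their sum does not. For dynamical interactions and crossing Fermi surfaces, the sign is fixed by the monotonicity of $\chi_s^{-1}(i\nu)-\chi_n^{-1}(i\nu)$, whether the peak is an exciton or a magnon. Applied to the two channels of a bilayer, this test distinguishes $s^\pm$ from $d$-wave pairing at any interlayer exchange.

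---

[1] J. Rossat-Mignod *et al.*, Physica C **185–189**, 86 (1991); H. F. Fong *et al.*, Phys. Rev. Lett. **75**, 316 (1995).

[2] S. Pailhès *et al.*, Phys. Rev. Lett. **91**, 237002 (2003); **96**, 257001 (2006).

[3] I. I. Mazin and V. M. Yakovenko, Phys. Rev. Lett. **75**, 4134 (1995); **76**, 1984(E) (1996).

[4] C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. **72**, 969 (2000).

[5] A. J. Millis and H. Monien, Phys. Rev. B **54**, 16172 (1996); I. Eremin, D. K. Morr, A. V. Chubukov, and K. Bennemann, cond-mat/0611267.

[6] X. Wu, T. Xiang, and J. Hu, arXiv:2604.17181; K. Roy and P. Coleman, arXiv:2610.35814.

[7] S. Bötzel, F. Lechermann, J. Gondolf, and I. M. Eremin, arXiv:2401.16151.

[8] P. Hlobil, B. Narozhny, and J. Schmalian, arXiv:1308.0427.

[9] M. M. Korshunov, V. A. Shestakov, and Yu. N. Togushova, arXiv:1608.00245.

[10] D. K. Morr and D. Pines, Phys. Rev. Lett. **81**, 1086 (1998); A. V. Chubukov and L. P. Gor'kov, Phys. Rev. Lett. **101**, 147004 (2008).

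[11] Y. Song *et al.*, arXiv:2005.08441.

[12] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

[13] Ar. Abanov and A. V. Chubukov, Phys. Rev. Lett. **83**, 1652 (1999).

[14] V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. **10**, 486 (1963); N. R. Werthamer, Phys. Rev. **147**, 255 (1966). For constant gaps, the kernel is known there in terms of elliptic integrals, of which Eq. (20) is one form.

[15] D. J. Scalapino and S. R. White, Phys. Rev. B **58**, 8222 (1998); Ar. Abanov and A. V. Chubukov, cond-mat/9909385.

[16] P. J. Hirschfeld, D. Altenfeld, I. Eremin, and I. I. Mazin, arXiv:1507.08317.

[17] S. Onari, H. Kontani, and M. Sato, Phys. Rev. B **81**, 060504(R) (2010).
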